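\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\centerline{ON PROJECTIONS OF SETS OF MULTIPLICITY OF MONOTONE OPERATORS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.}\ A short, self-contained proof is given of a theorem of
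L.~Zaj\'\i\v cek on monotone operators in separable Banach spaces: the set
of points where the values have dimension at least $n$ has a small image
under every continuous linear surjection whose kernel has dimension less
than $n$. In particular, the image is of the first category and lies in an
Aronszajn null set. The proof rests on one inequality, which comes directly
from monotonicity, and needs no perturbation theory of subspaces.

\bigskip

{\it Keywords}:\ Banach space, monotone operator, multiplicity points,
Lipschitz surface, Aronszajn null sets.

\bigskip

{\it MSC 2020}:\ 47H05, 46T05, 58C20

\bigskip

\section{Introduction}

Let $T$ be a monotone operator on a real separable Banach space $X$, and let
$B_n$ consist of the points $x$ at which the convex hull of $T(x)$ has
dimension at least $n$. L.~Zaj\'\i\v cek \cite{Za78} showed that countably
many Lipschitz surfaces of codimension $n$ suffice to cover $B_n$. One
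therefore expects $P(B_n)$ to be small whenever $P:X\to Y$ is a continuous
linear surjection with $\dim\ker P<n$. That $P(B_n)$ is of the first
category was proved by D.~Preiss \cite{Pr} for subdifferentials of
continuous convex functions, and by M.~Heisler \cite{He} in general (we rely
here on the account in \cite{Za08}). Zaj\'\i\v cek \cite{Za08} then proved
that $P(B_n)$ is covered by an Aronszajn null set, and even by a set from
his narrower class $\CC_n^*$. This is the theorem which we reprove
(Theorem~\ref{mon}).

The argument of \cite{Za08} uses invariance of domain and several lemmas on
gaps to show that a Lipschitz surface remains a graph when its transversal
subspace is perturbed. P.~Bernard \cite[Section 2]{Be} gave a lighter
treatment of such projections. He admits graphs over arbitrary subsets,
which makes invariance of domain unnecessary. Both authors prove that the
transversals form an open set, move a transversal into general position with
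respect to $\ker P$, choose a complement of $\ker P$ containing it, and
carry a neighbourhood of it over to $Y$. Both quote \cite{Za78} for the
passage from monotone operators to graphs.

The proof below needs none of these four steps and does not quote
\cite{Za78}. In Section~3 we cover $B_n$ by countably many sets, each of
which satisfies one inequality involving $n$ vectors $v_1,\dots,v_n$. In
Section~4 we test the projection of such a set with the \emph{mappings}
$t\mapsto a+\sum t_iw_i$, where $w_i$ is close to $Pv_i$. One application of
the inequality shows that almost every $t\in\R^n$ is sent outside the
projection (Lemma~\ref{key}). The $w_i$ need not be independent, so no
question of general position arises. They also need not span the subspace
from which they are taken, so the same lemma gives membership in $\CC_n^*$
and Aronszajn nullity together.

Several ingredients are old. Our inequality is a normalized form of the
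familiar cone condition for Lipschitz graphs. Proposition~\ref{cover} is in
substance the covering theorem of \cite{Za78}, and the idea of splitting
$B_n$ according to countably many data about $T(x)$ belongs to that paper.
As in \cite{Za08} and \cite{Be}, the projection is small because its
sections are Lipschitz images of subsets of $\ker P$, and as in \cite{Be} we
never extend a partial graph. Lemma~\ref{fub} is standard.

\section{Preliminaries}

All spaces are real, and $\spn M$ stands for the linear span of $M$. For
$t\in\R^n$, an $n$-tuple $v=(v_1,\dots,v_n)$ of vectors of a Banach space
$X$, and $f\in X^*$, we write
$$|t|:=\sum_{i=1}^n|t_i|,\qquad t\cdot v:=\sum_{i=1}^n t_iv_i,\qquad
f(v):=(f(v_1),\dots,f(v_n))\in\R^n.$$

A \emph{monotone operator} $T$ on $X$ assigns to each $x\in X$ a possibly
empty set $T(x)\subset X^*$ in such a way that
\begin{equation}\label{monot}
(f-f')(x-x')\geq 0\qquad\text{whenever } f\in T(x),\ f'\in T(x').
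\end{equation}
The left side is affine in $f$ and in $f'$. Hence $x\mapsto\conv T(x)$ is
monotone as well.

The \emph{gap} $\gamma(V,W)$ of two non-zero subspaces is the supremum of
the distances from a unit vector of either of them to the other subspace. We
use only the obvious estimate
\begin{equation}\label{gap}
\dist(d,W)\leq\gamma(V,W)\,\|d\|,\qquad d\in V.
\end{equation}

Recall finally that, if $k<n$, a Lipschitz mapping from a subset of a
$k$-dimensional normed space into $\R^n$ has Lebesgue null range. Indeed, as
$r\to0+$, a bounded part of the domain splits into $O(r^{-k})$ sets of
diameter at most $r$, and their images have total outer measure
$O(r^{n-k})$.

\section{Separated sets}

\begin{definition}
Let $X$ be a Banach space and $v\in X^n$. A set $S\subset X$ will be called
\emph{separated by $v$} if
\begin{equation}\label{sep}
|t|\leq\|x-x'-t\cdot v\|\qquad\text{for all } x,x'\in S,\ t\in\R^n.
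\end{equation}
It is \emph{$n$-separated} if it is separated by some $v\in X^n$.
\end{definition}

\begin{remark}\label{triv}
Condition \eqref{sep} passes to subsets of $S$ and to the closure of $S$. If
$J$ is a linear isomorphism of $X$ onto another Banach space, then
\eqref{sep}, applied to $\|J^{-1}\|t$, shows that $J(S)$ is separated by the
vectors $\|J^{-1}\|Jv_i$.
\end{remark}

\begin{proposition}\label{cover}
Let $T$ be a monotone operator on a separable Banach space $X$, and let
$n\geq1$. Then $B_n:=\{x\in X:\dim\conv T(x)\geq n\}$ can be covered by
countably many $n$-separated sets.
\end{proposition}

\begin{proof}
Passing to convex hulls, we may assume that each $T(x)$ is convex. Fix a
countable dense additive subgroup $Q$ of $X$. For an integer $m\geq1$,
$v\in Q^n$ and $q\in\Z^n$, let $S(m,v,q)$ be the set of all $x\in X$ such
that
$$q+[-m,m]^n\subset\{f(v):\ f\in T(x),\ \|f\|\leq m\}.$$

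These countably many sets cover $B_n$. To see this, let $x\in B_n$. Choose
affinely independent $f_0,\dots,f_n\in T(x)$ and an integer
$m\geq\max_j\|f_j\|$. Since $f_1-f_0,\dots,f_n-f_0$ are linearly
independent, the tuples $v\in X^n$ with
$\det\big((f_j-f_0)(v_i)\big)_{i,j=1}^n\neq0$ form a non-empty open set.
Pick $v\in Q^n$ in this set. Then the simplex
$\conv\{f_0(v),\dots,f_n(v)\}$ has non-empty interior in $\R^n$. After $v$
is replaced by a large integer multiple of itself, the simplex contains a
cube $q+[-m,m]^n$ with $q\in\Z^n$. Thus $x\in S(m,v,q)$.

It remains to check that $S(m,v,q)$ is separated by $v$. Let $x,x'$ belong
to this set and let $t\in\R^n$. Take $\sigma\in\{-1,1\}^n$ with
$\sum\sigma_it_i=|t|$. There are $f\in T(x)$ and $f'\in T(x')$, both of norm
at most $m$, with $f(v)=q-m\sigma$ and $f'(v)=q+m\sigma$. Then
$(f-f')(t\cdot v)=-2m|t|$, and \eqref{monot} gives
\[
2m|t|\leq(f-f')(x-x'-t\cdot v)\leq2m\,\|x-x'-t\cdot v\|.\qedhere
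\]
\end{proof}

\section{Projections of separated sets}

We first recall the classes of small sets used in \cite{Za08}.

\begin{definition}\label{classes}
Let $Y$ be a separable Banach space and $V\neq\{0\}$ a finite-dimensional
subspace of $Y$, with Lebesgue measure $\lambda_V$.
\begin{enumerate}
\item A Borel set $B\subset Y$ belongs to $\A(V)$ if
$\lambda_V(V\cap(B-a))=0$ for all $a\in Y$. We abbreviate $\A(\spn\{u\})$ to
$\A(u)$.
\item For $0<\ep<1$, the class $\A^*(V,\ep)$ is the intersection of the
classes $\A(W)$ over all finite-dimensional $W$ with $\gamma(V,W)<\ep$.
\item $\CC_n^*$ consists of the unions $\bigcup_{j=1}^\infty C_j$, where
$C_j\in\A^*(V_j,\ep_j)$, $\dim V_j=n$ and $0<\ep_j<1$.
\item A set is \emph{Aronszajn null} if, for each sequence $(u_j)$ of
non-zero vectors with dense linear span, it has the form
$\bigcup_{j=1}^\infty C_j$ with $C_j\in\A(u_j)$.
\end{enumerate}
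\end{definition}

The classes in (iii) and (iv) are clearly closed under countable unions. In
(ii), finite dimensionality of $W$ is automatic for small $\ep$: if $\pi$ is
a bounded projection of $Y$ onto $V$ and $\ep\|I-\pi\|<1$, then
$\|w-\pi w\|\leq\|I-\pi\|\dist(w,V)<\|w\|$ for $0\neq w\in W$, so $\pi$ is
injective on $W$.

The next lemma is a well-known consequence of Fubini's theorem (cf.\
\cite{Ar} and \cite[Proposition 6.29]{BL}).

\begin{lemma}\label{fub}
Let $u_1,\dots,u_N$ be non-zero vectors of a separable Banach space $Y$.
Then each $B\in\A(\spn\{u_1,\dots,u_N\})$ can be written as
$C_1\cup\dots\cup C_N$ with $C_j\in\A(u_j)$.
\end{lemma}

\begin{proof}
Assigning the empty set to superfluous vectors, we may assume that the $u_j$
are independent. We use induction, the case $N=1$ being trivial. Let $M$ be
the union of all lines of direction $u_N$ which meet $B$ in a set of
positive length. By Fubini's theorem, $M$ is Borel and belongs to
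$\A(\spn\{u_1,\dots,u_{N-1}\})$. Put $C_N:=B\setminus M\in\A(u_N)$, and
apply the induction hypothesis to $B\cap M$.
\end{proof}

The main step is the following one.

\begin{lemma}\label{key}
Let $Y$ and $K$ be Banach spaces with $\dim K<n$. Give $Y\times K$ the norm
$\|(y,z)\|=\|y\|+\|z\|$, and put $P(y,z):=y$. Let $S\subset Y\times K$ be
separated by the vectors $v_i=(d_i,c_i)$, $i=1,\dots,n$. If $w\in Y^n$
satisfies $\|w_i-d_i\|\leq1/2$ for all $i$, then for each $a\in Y$ the set
$$E:=\{t\in\R^n:\ a+t\cdot w\in P(S)\}$$
is Lebesgue null.
\end{lemma}

\begin{proof}
The set $E$ is the projection to $\R^n$ of
$$G:=\{(z,t)\in K\times\R^n:\ (a+t\cdot w,\ z+t\cdot c)\in S\}.$$
Let $(z,t),(z',t')\in G$. Applying \eqref{sep} to the two corresponding
points of $S$ and to $t-t'$, we get
$$|t-t'|\leq\|(t-t')\cdot(w-d)\|+\|z-z'\|\leq\tfrac12|t-t'|+\|z-z'\|.$$
So $G$ is the graph of a $2$-Lipschitz mapping of a subset of $K$ onto $E$.
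Since $\dim K<n$, the set $E$ is null.
\end{proof}

\begin{proposition}\label{proj}
Let $P$ be a continuous linear surjection of a separable Banach space $X$
onto a Banach space $Y$, where $\dim\ker P<n\leq\dim Y$. Let $S\subset X$ be
closed, bounded and $n$-separated. Then $P(S)$ is closed, nowhere dense and
Aronszajn null. Moreover, there is an $n$-dimensional space $D\subset Y$
such that $P(S)\in\A^*(D,\ep)$ for all sufficiently small $\ep>0$.
\end{proposition}

\begin{proof}
Let $R$ be any bounded projection of $X$ onto $K:=\ker P$. The mapping
$x\mapsto(Px,Rx)$ is a continuous linear bijection of $X$ onto $Y\times K$,
and hence an isomorphism. By Remark~\ref{triv} we may therefore assume that
$X=Y\times K$ and that $P$, $S$ and $d_1,\dots,d_n$ are as in
Lemma~\ref{key}. The set $B:=P(S)$ is closed, because $S$ is closed and its
second coordinates lie in a compact subset of $K$.

We claim that, for each finite-dimensional subspace $W\neq\{0\}$ of $Y$,
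\begin{equation}\label{claim}
\max_i\dist(d_i,W)<1/2\quad\Longrightarrow\quad B\in\A(W).
\end{equation}
Indeed, choose $w_i\in W$ with $\|w_i-d_i\|<1/2$, and let $a\in Y$. Since
$t\cdot w\in W$, the translation invariance of $\lambda_W$ gives
$$\lambda_W(W\cap(B-a))
=\int_{[0,1]^n}\int_W\mathbf 1_B(a+u+t\cdot w)\,d\lambda_W(u)\,dt.$$
For each fixed $u$, the integrand vanishes for almost all $t$ by
Lemma~\ref{key}. So the integral is zero by Fubini's theorem, and
\eqref{claim} follows.

Now let $D\subset Y$ be any $n$-dimensional space containing
$d_1,\dots,d_n$, and let $0<\ep<1$ satisfy $\ep\max_i\|d_i\|<1/2$. Then
\eqref{gap} and \eqref{claim} give $B\in\A^*(D,\ep)$. In particular
$B\in\A(D)$, so the closed set $B$ contains no ball and is nowhere dense.

Finally, let $(u_j)$ be a sequence of non-zero vectors with dense linear
span in $Y$. For large $N$, \eqref{claim} applies to
$W=\spn\{u_1,\dots,u_N\}$. Hence $B$ is Aronszajn null by Lemma~\ref{fub}.
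\end{proof}

\begin{remark}
The results of \cite{Za08} on projections of Lipschitz surfaces also follow,
since every Lipschitz surface of codimension $n$ is $n$-separated. Indeed,
let $X=H\oplus F$ with bounded projections $\pi_H,\pi_F$ and $\dim F=n$. Let
$S=\{h+\varphi(h):h\in H\}$, where $\varphi:H\to F$ is $L$-Lipschitz. For
$x,x'\in S$, $u\in F$ and $z:=x-x'-u$ we have
$$\|u\|\leq L\|\pi_Hz\|+\|\pi_Fz\|\leq C\|z\|,\qquad
C:=L\|\pi_H\|+\|\pi_F\|.$$
So $S$ is separated by any basis $v$ of $F$ which is scaled so that
$\|t\cdot v\|\geq C|t|$ for all $t$. Now apply Proposition~\ref{proj} to the
intersections of $S$ with closed balls. The choice of $D$ and $\ep$ depends
on the set only through $v$, so the whole of $P(S)$ belongs to a single
class $\A^*(D,\ep)$.
\end{remark}

Propositions \ref{cover} and \ref{proj} together give Zaj\'\i\v cek's
theorem.

\begin{theorem}\label{mon}
Let $T$ be a monotone operator on an infinite-dimensional separable Banach
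space $X$, let $n\geq1$, and put $B_n:=\{x\in X:\dim\conv T(x)\geq n\}$.
Suppose that $P$ is a continuous linear surjection of $X$ onto a Banach
space $Y$ and that $\dim\ker P<n$. Then $P(B_n)$ is contained in an
$F_\sigma$ subset of $Y$ which belongs to $\CC_n^*$, is of the first
category, and is Aronszajn null.
\end{theorem}

\begin{proof}
By Proposition~\ref{cover}, $B_n\subset\bigcup_{j=1}^\infty S_j$, where the
sets $S_j$ are $n$-separated. Taking closures and intersecting with closed
balls of integer radii about the origin, we may assume that each $S_j$ is
closed and bounded (Remark~\ref{triv}). The space $Y$ is
infinite-dimensional, so Proposition~\ref{proj} applies to each $S_j$. The
set $\bigcup_{j=1}^\infty P(S_j)$ contains $P(B_n)$ and has all the required
properties.
\end{proof}

\end{document}
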